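\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{An Elementary Proof of the Central Limit Theorem for Spontaneous Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Belavkin's theorem that the wave equation of a
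particle scattering ``bubbles'' at Poisson times becomes a diffusive
reduction equation when the scatterings are frequent and weak. The limit of
the equation is read off from the mean and variance of a Poisson sum. The
limit of its solutions follows from a three-term identity for their Fourier
coefficients with respect to the noise. No quantum stochastic calculus,
tightness estimate or Trotter formula is used. The bubble state may be
complex and non-Gaussian, and the particle operators may be unbounded. The
argument also gives the mixing equations for identical particles, before and
after the limit.
\end{abstract}

\section{Introduction}

In von Neumann's model of an unsharp measurement \cite{vN}, an observable
$\kappa\bR$ of a particle displaces a pointer prepared in a wave packet
$f_0$. When the pointer is found at $\by$, the state vector of the particle
is multiplied by $G(\by)=f_0(\by-\kappa\bR)/f_0(\by)$. Belavkin \cite{B}
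modelled a cloud chamber by repeating this measurement with fresh pointers,
or bubbles, at Poisson times of intensity $\nu$. With $\hbar=1$, his wave
equation is
\begin{equation}
\dd\chi_\nu(t)+\ii H\chi_\nu(t)\,\dd t=\dd n_t[G-I]\,\chi_\nu(t),
\qquad \chi_\nu(0)=\eta, \label{jump}
\end{equation}
where $n_t[u]$ is the sum of $u(\by_n)$ over the readings made before $t$.
For Gaussian $f_0$ this is a linear form of the spontaneous localization
process of \cite{GRW}. The theory culminates in a central limit theorem
\cite[Theorem 4]{B}: if $f_0$ has zero mean momentum,
$\kappa=-\gamma/\sqrt\nu$ and $\nu\to\infty$, then (\ref{jump}) becomes
\begin{equation}
\dd\chi(t)+K\chi(t)\,\dd t=\gamma\bR\chi(t)\,\dd\bv_t,
\qquad K=\ii H+\tfrac12\gamma^2\,\bR\sigma^2\bR. \label{diff}
\end{equation}
Here $\sigma^2$ is the momentum covariance of $f_0$, and $\bv$ is a complex
Wiener process determined by the osmotic velocity $\partial\ln f_0$. This is
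the theorem we prove.

The proof in \cite{B} (see also \cite{BM}, and \cite{BB} for an earlier
passage from counting to diffusion) represents the counting integrals in
Fock space, displaces them by a Weyl operator, and takes a quantum central
limit in a formal expansion of $G$. It identifies the limit of the
coefficients, not of the solutions. Convergence of solutions has since been
proved for related models. Pellegrini and Petruccione \cite{PP} use
tightness and a martingale problem in finite dimensions. Kolokoltsov
\cite{K} treats sequential measurements with bounded coupling in infinite
dimensions through Markov semigroups on the space of states. Closest to our
subject, D\"urr, Hinrichs and Kolb \cite{DHK} treat (\ref{jump}) with
unbounded operators and Gaussian $f_0$. They realize the readings as
increments of a Wiener process and prove a stochastic Trotter formula with
random time steps, drawing on the theory of (\ref{diff}) in \cite{H,MR}.

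Here we show that the limit of the coefficients needs only the mean and
variance of a Poisson sum. For the solutions, we multiply $\chi_\nu$ by a
phase $\prod g(\by_n)$ and average. The phase merely replaces $G$ by $gG$,
and the three terms of
\begin{equation}
gG-I=(G-I)+(g-1)I+(g-1)(G-I) \label{three}
\end{equation}
produce the damping, the Gaussian law of the noise, and the stochastic term
of (\ref{diff}). The limit is thus taken in a deterministic linear equation.
The two noises need not be coupled, and no estimate along paths is required.

Several ingredients are known. Averaging against a phase is the
characteristic operator method of \cite{BLP,BB}, and exponential vectors play
the same role in the limit theorems of \cite{LW,BHS}. The plan of extracting
a weak limit and improving it by conservation of the norm is that of
\cite{DHK}. Our simplification is to carry it out on the averages alone.
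Convergence in law, written $\Rightarrow$, refers throughout to
finite-dimensional distributions, as in \cite{DHK}.

\section{Reduction by a Single Scattering}

Let $H$ and $\bR=(R^1,\dots,R^d)$ be selfadjoint operators in a separable
Hilbert space $\cH$, whose inner product is linear in the second argument.
The $R^\alpha$ need not commute. Let $f_0\in L^2(\mathbb{R}^d)$ be a unit
vector, nonzero almost everywhere, with Fourier transform $\tilde f_0$, and
put $\dd\mu_0=|f_0|^2\dd\by$. The formulas of \cite{B} presuppose some
regularity, which we make explicit.
\begin{itemize}
\item Each real combination $\bp\bR=\sum p_\alpha R^\alpha$ is essentially
selfadjoint on $\bigcap\Dom R^\alpha$. This defines the scattering operators
$e^{-\ii\kappa\bp\bR}$. They are strongly continuous in $\bp$, since their
generators vary continuously on a common core.
\item The space $\cD=\Dom H\cap\bigcap\Dom R^\alpha R^\beta$, on which $K$
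is defined, is dense.
\item $\int(|\tilde f_0|+|\bp|^2|\tilde f_0|^2)\,\dd\bp<\infty$. This holds
in the setting of \cite{B}, where $d\leqslant3$ and $f_0''$ is used as a
vector of $L^2$.
\end{itemize}
The reduction operator is the bounded operator
\begin{equation}
G(\by)=\frac{1}{(2\pi)^{d/2}f_0(\by)}
\int e^{\ii\bp\by}\,e^{-\ii\kappa\bp\bR}\,\tilde f_0(\bp)\,\dd\bp,
\label{G}
\end{equation}
and Plancherel's theorem gives
\begin{equation}
\int\|G(\by)\xi\|^2\dd\mu_0=\|\xi\|^2,\qquad \xi\in\cH. \label{iso}
\end{equation}
The osmotic velocity $\bw=\partial f_0/f_0$ belongs to $L^2(\mu_0)$. With
$\bp_0=\int\bp|\tilde f_0|^2\dd\bp$,
\begin{equation*}
\int\bw\,\dd\mu_0=\ii\bp_0,\qquad
\int\bar w_\alpha w_\beta\,\dd\mu_0
=\int p_\alpha p_\beta|\tilde f_0|^2\dd\bp=:\sigma^2_{\alpha\beta}.
\end{equation*}
On $\cD$ we write
$C=\frac12\gamma^2\sum\sigma^2_{\alpha\beta}R^\alpha R^\beta$, so that
$K=C+\ii H$, and we set $K^\dagger=C-\ii H$. For a lattice pointer, let $\bp$
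range over the dual cube and read $\partial$ as multiplication by $\ii\bp$;
nothing below changes.

\begin{proposition}
\label{expand}
Let $\bp_0=0$, $\kappa=-\gamma/\sqrt\nu$ and $\xi\in\cD$. As $\nu\to\infty$,
\begin{equation}
\sqrt\nu\,(G-I)\xi\to\gamma\bw\bR\xi\ \text{ in }L^2(\mu_0;\cH),\qquad
\nu\int(G-I)\xi\,\dd\mu_0\to-C\xi. \label{two}
\end{equation}
The same holds for $G^\dagger$, with $\bar\bw$ in place of $\bw$.
\end{proposition}

\begin{proof}
Put $X=\gamma\bp\bR$. By the spectral theorem,
\begin{equation*}
\sqrt\nu\,\bigl(e^{\ii X/\sqrt\nu}-I\bigr)\xi\to\ii X\xi,\qquad
\nu\bigl(e^{\ii X/\sqrt\nu}-I-\ii X/\sqrt\nu\bigr)\xi\to-\tfrac12X^2\xi,
\end{equation*}
and the left sides are bounded in norm by $\|X\xi\|\leqslant c|\bp|$ and
$\|X^2\xi\|\leqslant c|\bp|^2$. Multiply the first relation by $\tilde f_0$
and invert the Fourier transform. Integrate the second against
$|\tilde f_0|^2$, which removes the linear term because $\bp_0=0$. Dominated
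convergence and Plancherel's theorem give (\ref{two}). Finally, $G^\dagger$
is the operator (\ref{G}) for the packet $\bar f_0$.
\end{proof}

\section{Spontaneous Localization of One and Many Particles}

Let $t_1<t_2<\dots$ be Poisson times of intensity $\nu$, marked by
independent readings $\by_n$ of law $\mu_0$. Expectation in this input law is
denoted by $\E$. We use three standard facts. The sum
$n_t[u]=\sum_{t_n<t}u(\by_n)$ has mean $\nu t\int u\,\dd\mu_0$ and variance
$\nu t\int\|u\|^2\dd\mu_0$. For bounded nonrandom $g$, and for integrable
predictable $\Phi$,
\begin{align}
\E\prod_{t_n<t}g_{t_n}(\by_n)
&=\exp\Bigl\{\nu\int_0^t\!\!\int(g_s-1)\,\dd\mu_0\,\dd s\Bigr\},
\label{prod}\\
\E\sum_{t_n<t}\Phi(t_n,\by_n)
&=\nu\int_0^t\!\!\int\E\,\Phi(s,\by)\,\dd\mu_0\,\dd s. \label{sum}
\end{align}

Equation (\ref{jump}) prescribes the evolution $U(t)=e^{-\ii Ht}$ between
scatterings and multiplication by $G(\by_n)$ just after $t_n$. Its only
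solution is therefore
\begin{equation*}
\chi_\nu(t)=U(t-t_n)G(\by_n)\cdots U(t_2-t_1)G(\by_1)U(t_1)\eta,
\qquad t_n<t\leqslant t_{n+1}.
\end{equation*}
We take $\|\eta\|=1$. Integrating out $\by_n,\by_{n-1},\dots$ by (\ref{iso})
shows that $\|\chi_\nu(t)\|^2$ is a martingale of mean $1$.

\begin{proposition}
If $|g_s(\by)|=1$ and $\xi\in\Dom H$, the average
$a_\nu(t)=\E\,\chi_\nu(t)\prod_{t_n<t}g_{t_n}(\by_n)$ satisfies
\begin{equation}
\langle\xi,a_\nu(t)\rangle=\langle\xi,\eta\rangle+\int_0^t
\Bigl\langle \ii H\xi+\nu\!\int(\bar g_sG^\dagger-I)\xi\,\dd\mu_0,\;
a_\nu(s)\Bigr\rangle\dd s. \label{mean}
\end{equation}
\end{proposition}

\begin{proof}
The process $\psi(t)=\chi_\nu(t)\prod_{t_n<t}g_{t_n}(\by_n)$ solves
(\ref{jump}) with $gG$ in place of $G$. Thus
\begin{equation*}
\langle\xi,\psi(t)-\eta\rangle=\int_0^t\langle\ii H\xi,\psi(s)\rangle\dd s
+\sum_{t_n<t}\langle\xi,(g_{t_n}G-I)(\by_n)\psi(t_n)\rangle .
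\end{equation*}
Take expectations by (\ref{sum}), which applies by (\ref{iso}).
\end{proof}

For $M$ particles we work in $\cH^{\otimes M}$, which contains the symmetric
and antisymmetric states, with a selfadjoint Hamiltonian $H^M$. Each particle
has its own independent stream of bubbles, and a scattering by the $k$th
applies $G(k,\by)$, the operator $G(\by)$ on the $k$th factor. The observed
record $\upsilon=\{(t_n,\by_n)\}$ omits the labels $k_n$. The a posteriori
density operator is
$\rho_\nu(t)=\E[\chi_\nu(t)\chi_\nu(t)^\dagger\,|\,\upsilon]$, extended
linearly to mixed initial states. The following is \cite[Theorem 3]{B}.

\begin{theorem}
\label{mix}
The operator $\rho_\nu$ has mean trace $1$ and, for its initial value, is the
unique solution of
\begin{equation*}
\dd\rho_\nu+\ii[H^M,\rho_\nu]\,\dd t
=\dd n_t\Bigl[\frac1M\sum_{k=1}^MG(k)\rho_\nu G(k)^\dagger-\rho_\nu\Bigr].
\end{equation*}
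\end{theorem}

\begin{proof}
The merged stream is Poisson of intensity $M\nu$. Its labels are uniform, and
independent of each other and of $\upsilon$. Given $\upsilon$, the label
$k_n$ is therefore independent of $\chi_\nu(t_n)$, and averaging over it
gives the stated jump. Between jumps the evolution is unitary. These two
rules determine $\rho_\nu$ on successive intervals, and they preserve the
mean trace by (\ref{iso}).
\end{proof}

\section{Central Limit for a Single Particle}

Assume $\bp_0=0$ and put $\bv^\nu_t=n_t[\bw]/\sqrt\nu$. Let $\bv$ be the
centred complex Wiener process with
\begin{equation*}
\dd v_\alpha\,\dd v_\beta=\Bigl(\int w_\alpha w_\beta\,\dd\mu_0\Bigr)\dd t,
\qquad \dd\bar v_\alpha\,\dd v_\beta=\sigma^2_{\alpha\beta}\,\dd t.
\end{equation*}
Let $L^2_t$ be the space of square integrable $\cH$-valued functionals of
$(\bv_s)_{s\leqslant t}$. A \emph{solution} of (\ref{diff}) is a weakly
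continuous family $\chi(t)\in L^2_t$ such that, for each $\xi\in\cD$ and $t$,
almost surely
\begin{equation}
\langle\xi,\chi(t)\rangle=\langle\xi,\eta\rangle
-\int_0^t\langle K^\dagger\xi,\chi(s)\rangle\,\dd s
+\gamma\int_0^t\langle\bR\xi,\chi(s)\rangle\,\dd\bv_s. \label{weak}
\end{equation}
The integrals exist because a weakly continuous family in a separable
Hilbert space is locally bounded and measurable.

For a step function $\bz:\mathbb{R}_+\to\mathbb{C}^d$ define the
\emph{character}
\begin{equation*}
e_t(\bv)=\exp\Bigl\{\ii\,\Re\int_0^t\bz_s\,\dd\bv_s\Bigr\}.
\end{equation*}
It is a continuous function of finitely many values of the path, so it can be
evaluated on $\bv^\nu$ too. Call it rational if the breakpoints of $\bz$ and
the values of $\Re\bz$, $\Im\bz$ are rational. For fixed $t$ the rational
characters form a countable group. Their finite combinations $\phi$ with
coefficients in $\cH$ will be called \emph{polynomials}. These are dense in
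$L^2_t$, by uniqueness of the Fourier transform. We say that
$\chi_\nu\to\chi$ \emph{weakly} if
$\E\langle\phi(\bv^\nu),\chi_\nu(t)\rangle\to\E\langle\phi(\bv),\chi(t)\rangle$
for all $t$ and all such $\phi$.

Part (a) below is \cite[Theorem 4]{B}, in the sense in which the limit is
taken there. Parts (b) and (c) give the convergence of solutions. As in
\cite{B}, $A_t^\dagger[u]$ and $A_t[u^\dagger]$ create and annihilate the
vector $1_{[0,t)}\otimes u$ in the Fock space over
$L^2(\mathbb{R}_+\times\mathbb{R}^d)$.

\begin{theorem}
\label{main}
Let $\kappa=-\gamma/\sqrt\nu$ and $\nu\to\infty$.

{\rm(a)} Equation (\ref{jump}) tends to (\ref{diff}): we have
$\bv^\nu\Rightarrow\bv$ and
\begin{equation}
\E\bigl\|n_t[G-I]\xi-(\gamma\bv^\nu_t\bR-tC)\xi\bigr\|^2\to0,
\qquad\xi\in\cD. \label{coef}
\end{equation}
In the Fock vacuum, $\bv$ is represented by
\begin{equation}
\hat\bv_t=A_t[f_0^\dagger\bw]+A_t^\dagger[\bw f_0]
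=\Re A_t^\dagger[(\bw+\bar\bw)f_0]+\ii\,\Im A_t^\dagger[(\bw-\bar\bw)f_0].
\label{fock}
\end{equation}

{\rm(b)} Every sequence $\nu\to\infty$ has a subsequence along which
$\chi_\nu$ converges weakly to a solution $\chi$ of (\ref{diff}) with
$\E\|\chi(t)\|^2\leqslant1$.

{\rm(c)} If $\E\|\chi(t)\|^2=1$ for all $t$, then
$(\bv^\nu,\chi_\nu)\Rightarrow(\bv,\chi)$ along this subsequence, in the norm
topology of $\cH$.

In particular, if (\ref{diff}) has only one solution, no subsequence is
needed.
\end{theorem}

\begin{proof}
(a) Put $u=(G-I)\xi-\gamma\bw\bR\xi/\sqrt\nu$. By (\ref{two}), the mean of
$n_t[u]$ tends to $-tC\xi$ and its variance tends to $0$. This is
(\ref{coef}).

Given $\bz$, put $h_s=\Re(\bz_s\bw)$ and $g_s=e^{\ii h_s/\sqrt\nu}$, so that
$e_t(\bv^\nu)=\prod_{t_n<t}g_{t_n}(\by_n)$. Since $\int h_s\,\dd\mu_0=0$,
dominated convergence gives
\begin{equation}
\sqrt\nu\,(g_s-1)\to\ii h_s\ \text{ in }L^2(\mu_0),\qquad
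\nu\int(g_s-1)\,\dd\mu_0\to-q_s, \label{scalar}
\end{equation}
where $q_s=\frac12\int h_s^2\,\dd\mu_0$. By (\ref{prod}),
\begin{equation}
\E\,e_t(\bv^\nu)\to\exp\Bigl\{-\int_0^tq_s\,\dd s\Bigr\}=\E\,e_t(\bv).
\label{char}
\end{equation}
Hence $\bv^\nu\Rightarrow\bv$.

The Hermitian components of (\ref{fock}) are the field operators of vectors
$kf_0$ with real functions $k(s,\by)$. They commute, because these vectors
have real inner products. Their vacuum characteristic function is
$\exp\{-\frac12\|kf_0\|^2\}$, which for $k=1_{[0,t)}h$ is the right side of
(\ref{char}). So they have the law of $(\Re\bv,\Im\bv)$.

(b) Put $\bb_s=\ii\gamma\int h_s\bw\,\dd\mu_0$. Apply
Proposition~\ref{expand} and (\ref{scalar}) to the adjoint of (\ref{three}),
giving one factor $\sqrt\nu$ to each bracket of the last term:
\begin{equation*}
\nu\int(\bar g_sG^\dagger-I)\xi\,\dd\mu_0\to(-C-q_s+\bar\bb_s\bR)\xi,
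\qquad\xi\in\cD.
\end{equation*}
This is uniform in $s$, since $\bz$ takes finitely many values. The averages
$a_\nu(t)=\E\,e_t(\bv^\nu)\chi_\nu(t)$ have norm at most $1$, so by
(\ref{mean}) the functions $\langle\xi,a_\nu(\cdot)\rangle$ are uniformly
Lipschitz. By the Arzel\`a--Ascoli theorem and a diagonal choice, along a
subsequence $a_\nu(t)$ has a weak limit $a(t)$ for every $t$ and every
rational character. It is weakly continuous, and (\ref{mean}) becomes
\begin{equation}
\langle\xi,a(t)\rangle=\langle\xi,\eta\rangle
+\int_0^t\langle(\bar\bb_s\bR-K^\dagger-q_s)\xi,a(s)\rangle\,\dd s.
\label{limit}
\end{equation}

For a polynomial $\phi$, the Schwarz inequality and (\ref{char}) give
\begin{equation*}
\bigl|\lim\E\langle\phi(\bv^\nu),\chi_\nu(t)\rangle\bigr|^2
\leqslant\lim\E\|\phi(\bv^\nu)\|^2=\E\|\phi(\bv)\|^2.
\end{equation*}
The Riesz theorem thus provides a weak limit $\chi(t)\in L^2_t$ of norm at
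most $1$, with $\E\,e_t\chi(t)=a(t)$. It is weakly continuous in $t$, because
$\E\,e_T\chi(t)=a(t)\exp\{-\int_t^Tq_s\dd s\}$ for $t\leqslant T$.

Let $Z_t$ be the right side of (\ref{weak}) for this $\chi$. Since
$\dd e_t=e_t(\ii\,\Re(\bz_t\dd\bv_t)-q_t\dd t)$, the It\^o product rule gives
\begin{equation*}
\E\,e_tZ_t=\langle\xi,\eta\rangle+\int_0^t
\bigl(\langle(\bar\bb_s\bR-K^\dagger)\xi,a(s)\rangle-q_s\,\E\,e_sZ_s\bigr)\dd s.
\end{equation*}
Subtract (\ref{limit}). The difference
$r(t)=\E\,e_t(Z_t-\langle\xi,\chi(t)\rangle)$ satisfies
$r(t)=-\int_0^tq_sr(s)\,\dd s$, so it vanishes. The rational characters are
total, hence $Z_t=\langle\xi,\chi(t)\rangle$. This is (\ref{weak}).

(c) Both $\chi_\nu(t)$ and $\chi(t)$ have mean square norm $1$. Expanding the
square, we get for every polynomial
\begin{equation}
\E\|\chi_\nu(t)-\phi(\bv^\nu)\|^2\to\E\|\chi(t)-\phi(\bv)\|^2. \label{strong}
\end{equation}
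At each of finitely many times choose $\phi$ so that the right side is below
$\varepsilon^2$. Replacing $\chi_\nu$ and $\chi$ by these polynomials changes
the expectation of a bounded Lipschitz test function by $O(\varepsilon)$ for
large $\nu$. After the replacement the expectations converge, because
$\bv^\nu\Rightarrow\bv$. Now let $\varepsilon\to0$.
\end{proof}

Note that (c) carries over to the output law on $[0,T]$, whose density is
$\|\chi_\nu(T)\|^2$. These densities converge in law together with their
means, so they are uniformly integrable. By the martingale property, the
event $\|\chi_\nu(t)\|<\varepsilon$ has output probability at most
$\varepsilon^2$. Hence the normalized vectors $\chi_\nu/\|\chi_\nu\|$
converge in the output law as well.

The macroscopic limit of \cite{B} is obtained like (\ref{coef}). For
$\kappa=-\gamma/\nu$ and any $\bp_0$, the two limits in (\ref{two}) become
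$0$ and $\ii\gamma\bp_0\bR\xi$. Thus $n_t[G-I]\xi\to\ii\gamma t\,\bp_0\bR\xi$
in mean square, which adds the potential $-\gamma\bp_0\bR$ to $H$.

\section{Normalization of the Diffusive Reduction}

The proof of the central limit theorem is complete. In the course of its
proof in \cite{B} it is also asserted, without argument, that the solution of
(\ref{diff}) is unique and normalized in mean square. We prove this for
bounded couplings and for the position of a Schr\"odinger particle, and then
show that it is false without some such condition. Criteria using a reference
operator are known \cite{MR}; our choice of that operator follows Faris and
Lavine \cite{FL}.

\begin{proposition}
\label{norm}
Suppose that either

{\rm(i)} the $R^\alpha$ are bounded, $H$ being arbitrary; or

{\rm(ii)} $\cH=L^2(\mathbb{R}^d)$, $\bR=\bx$, and on Schwartz functions
$H=-\Delta/2m+V(\bx)$, where $V$ is real and
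$\|V\xi\|\leqslant\varepsilon\|\Delta\xi\|+c_\varepsilon\|(1+\bx^2)\xi\|$ for
every $\varepsilon>0$.

\noindent Then every solution of (\ref{diff}), with any initial vector
$\eta$, satisfies $\E\|\chi(t)\|^2=\|\eta\|^2$. Consequently the solution is
unique, and $(\bv^\nu,\chi_\nu)\Rightarrow(\bv,\chi)$ as $\nu\to\infty$.
\end{proposition}

\begin{proof}
In case (i) put $N=H$. In case (ii) put $N=N_0+V$, where
$N_0=-\Delta/2m+c\bx^2$. Integration by parts gives
\begin{equation*}
\|N_0\xi\|^2\geqslant\|\Delta\xi/2m\|^2+c^2\|\bx^2\xi\|^2-(cd/m)\|\xi\|^2,
\end{equation*}
so $V$ has $N_0$-bound less than $1$ for large $c$. By the Kato--Rellich
theorem, $N$ is selfadjoint on $\Dom N_0$ and the Schwartz space is a core.
The operator $H$ and all quadratic polynomials in $\bx,\partial$ are
$N$-bounded. In both cases $\Dom N\subseteq\cD$.

Let $B=(I+\ii\delta N)^{-1}$, which tends strongly to $I$ as
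$\delta\downarrow0$. Taking $\xi$ in the range of $B^\dagger$ in
(\ref{weak}) gives $\dd(B\chi)=-BK\chi\,\dd t+\gamma B\bR\chi\,\dd\bv$, where
$BK$ and $BR^\alpha$ are extended to bounded operators. By It\^o's formula,
$\E\|B\chi(t)\|^2=\|B\eta\|^2+\int_0^t\E\,Q(\chi(s))\,\dd s$, with the bounded
form
\begin{align*}
Q(\psi)&=-2\Re\langle B\psi,BK\psi\rangle
+\gamma^2\sum\sigma^2_{\alpha\beta}\langle BR^\alpha\psi,BR^\beta\psi\rangle\\
&=2\Re\langle B\psi,\ii B_0\psi\rangle+\gamma^2\sum\sigma^2_{\alpha\beta}
\bigl(\langle B_\alpha\psi,B_\beta\psi\rangle
-\Re\langle B\psi,B_{\alpha\beta}\psi\rangle\bigr).
\end{align*}
Here $B_0=[H,B]$, $B_\alpha=[R^\alpha,B]$ and
$B_{\alpha\beta}=[R^\alpha,B_\beta]$; the equality is checked by expanding
them on $\cD$. By dominated convergence, it suffices to show that these
commutators stay bounded and tend strongly to $0$.

In case (i) this is immediate. In case (ii) use
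$[X,B]=-\ii\delta B[X,N]B$. The operators
\begin{equation*}
[H,N]=-\frac cm(d+2\bx\partial),\qquad
[x^\alpha,N]=\frac1m\partial_\alpha,\qquad
[x^\alpha,[x^\beta,N]]=-\frac1m\delta_{\alpha\beta}
\end{equation*}
are $N$-bounded, so these relations extend as forms from the Schwartz space
to $\Dom N$. Each of $B_0,B_\alpha,B_{\alpha\beta}$ is then a combination of
terms $B(\delta YB)$ and $B(\delta YB)(\delta Y'B)$, with $Y,Y'$ from this
list. Since $\ii\delta NB=I-B$,
\begin{equation*}
\|\delta YB\psi\|\leqslant c'\bigl(\delta\|\psi\|+\|\psi-B\psi\|\bigr)\to0,
\end{equation*}
as required. Uniqueness follows by applying the result to the difference of
two solutions.
\end{proof}

To see that normalization can fail, take $\cH=L^2(\mathbb{R})$,
$H=-\ii\,\dd/\dd x$, $R=1/x$, $\gamma\neq0$, and $\eta$ supported in
$[-2,-1]$. For any solution, $a(t)=\E\,e_t\chi(t)$ obeys (\ref{limit}) by the
product rule. Thus
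\begin{equation*}
(\partial_t+\partial_x)a=-(\lambda/x^2-b_t/x+q_t)\,a\quad\text{for }x\neq0,
\qquad\lambda=\gamma^2\sigma^2/2>0.
\end{equation*}
On a characteristic leaving $x=0$ to the right, a nonzero solution grows as
$x\downarrow0$ like $e^{\lambda/x}$, up to a power of $x$, and is not square
integrable. So $a$ vanishes on almost all these lines. For $t>2$ all other
characteristics carry zero initial data. Hence $a(t)=0$ for every character,
and $\chi(t)=0$ for $t>2$. The hypothesis in Theorem~\ref{main}(c) is
therefore not automatic, while (a) and (b) hold even here.

\section{Mixing Limit for Many Particles}

For $M$ particles, define $\cD$ from $H^M$ and the operators $\bR(k)$ acting
on the $k$th factor, and again assume it dense. Regard $(k_n,\by_n)$ as the
mark of a scattering. The proof of Theorem~\ref{main} applies with
$\sum_k\int\dd\mu_0$ in place of $\int\dd\mu_0$. It yields independent copies
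$\bv(k)$ of $\bv$ and the equation
\begin{equation}
\dd\chi+K^M\chi\,\dd t=\gamma\sum_{k}\bR(k)\chi\,\dd\bv_t(k),\qquad
K^M=\ii H^M+\sum_kC(k). \label{labelled}
\end{equation}
Proposition~\ref{norm} applies with $Md$ in place of $d$. For $d=3$, its
condition (ii) allows Coulomb pair potentials.

It remains to discard the labels, which leads to the last equation of
\cite{B}. Put $\bR^M=\frac1M\sum_k\bR(k)$ and $\bW=\sum_k\bv(k)$. The
corresponding sum $\bW^\nu$ is a function of the record $\upsilon$.

\begin{theorem}
Suppose that the solution of (\ref{labelled}) is unique and normalized in
mean square, and put $\rho(t)=\E[\chi(t)\chi(t)^\dagger\,|\,\bW]$. Then
$(\bW^\nu,\rho_\nu)\Rightarrow(\bW,\rho)$ in the trace norm topology, and
between vectors of $\cD$
\begin{multline}
\dd\rho+(K^M\rho+\rho K^{M\dagger})\,\dd t
=\gamma^2\sum_k\bR(k)\sigma^2\rho\,\bR(k)\,\dd t\\
+\gamma\bigl(\dd\bW_t\,\bR^M\rho+\rho\,\bR^M\dd\bar\bW_t\bigr). \label{rho}
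\end{multline}
\end{theorem}

\begin{proof}
A character now has $M$ step functions $\bz(k)$. Separating their arithmetic
mean, write it as $e'e''$, where $e'$ is a character of $\bW$ and the step
functions of $e''$ sum to zero. The Gaussian processes $\bv(k)-\bW/M$ are
uncorrelated with $\bW$, so they and $e''(\bv)$ are independent of $\bW$.
Before the limit, independence of the labels gives
\begin{equation*}
\E[e''(\bv^\nu)\,|\,\upsilon]=\prod_{t_n<t}m_{t_n}(\by_n),\qquad
m_s=\frac1M\sum_ke^{\ii h_s(k)/\sqrt\nu},\qquad\sum_kh_s(k)=0.
\end{equation*}
By (\ref{prod}), the variance of this product is at most
\begin{equation*}
\exp\Bigl\{M\nu\int_0^t\!\!\int|m_s-1|^2\dd\mu_0\,\dd s\Bigr\}-1,
\end{equation*}
which tends to $0$ by (\ref{scalar}). Its mean tends to $\E\,e''(\bv)$. Hence,
for a polynomial $\phi$, the function
$\Psi(\bW)=\E[\phi\phi^\dagger(\bv)\,|\,\bW]$ is a finite combination of
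characters of $\bW$, and
\begin{equation*}
\E\bigl\|\E[\phi\phi^\dagger(\bv^\nu)\,|\,\upsilon]-\Psi(\bW^\nu)\bigr\|_1\to0.
\end{equation*}
Choose $\phi$ with $\E\|\chi(t)-\phi(\bv)\|^2<\varepsilon^2$. We have
$\|\chi\chi^\dagger-\phi\phi^\dagger\|_1\leqslant\|\chi-\phi\|(\|\chi\|+\|\phi\|)$,
and conditioning contracts $L^1$. So by (\ref{strong}), both
$\E\|\rho(t)-\Psi(\bW)\|_1$ and $\limsup\E\|\rho_\nu(t)-\Psi(\bW^\nu)\|_1$ are
at most $\varepsilon(2+\varepsilon)$. Convergence follows as in
Theorem~\ref{main}(c).

The product rule applied to (\ref{labelled}) gives (\ref{rho}) for
$\chi\chi^\dagger$, except that the noise term is
$\gamma\sum_k\dd\bv(k)\bR(k)\chi\chi^\dagger$ plus its adjoint. Split
$\bv(k)=\bW/M+(\bv(k)-\bW/M)$ and condition on $\bW$. The integrals against
the second summand vanish, and in the others the conditioning passes to the
integrand. This is clear for bounded adapted step integrands, and extends by
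the Burkholder--Davis--Gundy inequality to all adapted $\Phi$ with
$\E(\int_0^t|\Phi|^2\dd s)^{1/2}<\infty$. Our integrands
$\langle\bR(k)\xi,\chi\rangle\langle\chi,\xi'\rangle$ and their conjugates are
of this kind, since by (\ref{weak}) the continuous version of
$\langle\xi',\chi\rangle$ has a square integrable maximum on $[0,t]$. This
proves (\ref{rho}).
\end{proof}

The equation is linear and the approximations are in $L^1$. The theorem
therefore extends to mixtures of such initial vectors by summation.

\end{document}
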